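\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{P_{\rm c}}
\newcommand{\Vf}{V_{\rm f}}

\begin{document}
\title{The Information Velocity of Gaussian Line Networks:\\ Single Packets and the Exact Exponent for Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The information velocity of a line of noisy links is the largest number of hops per time slot at which data can be relayed reliably. We study it for additive white Gaussian noise links with an expected power constraint $P$, where the known lower bounds with feedback are linear in $P$. For a single packet, we show that the velocity is infinite for every $P>0$, even without feedback, and that the least delay over $r$ hops is of order $\ln r$. For a stream of rate $R>0$, the velocity $V$ is finite, and $1+V$ equals $e^{d^2/8}$ up to a factor polynomial in $d$, $R$ and $1/R$. Here $d$ is the spacing of the discrete Gaussian constellation of entropy $R$ and power $P$. This determines the exponential growth rate of the velocity both at high signal--to--noise ratio and at low rate, and shows that feedback does not affect it. The converse rests on a structural result: a Gaussian link that loses very little information must carry essentially all of it on well separated clusters of inputs.
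\end{abstract}

\section{Introduction}

The capacity of a cascade of noisy links is attained by decoding a long block at every relay. Much less is known about the delay that such a cascade must incur. Block decoding at each of $r$ relays takes a time that grows faster than $r$, and Polyanskiy asked for the largest ratio of distance to delay that is compatible with reliable communication (see \cite{HPS}). This ratio is called the {\it information velocity}.

For binary symmetric links, the velocity is positive. This follows from the work of Rajagopalan and Schulman \cite{RS}, who also gave an upper bound, and from the simpler multi--level codes of Ling and Scarlett \cite{LS}. Further bounds, for several channels, are due to Inovan \cite{Inovan}. Exact values are known for erasure links with feedback \cite{DPK}.

The work closest to ours is that of Domanovitz, Khina, Philosof and Kochman \cite{DKPK}. They considered Gaussian links with signal--to--noise ratio (SNR) $P$, feedback across every link, and relays that may react within the current slot. Using linear schemes, they showed that the velocity is at least $P$ for a single packet, and at least
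\begin{equation}\label{linear}
(1+P)e^{-2R}-1
\end{equation}
for a stream of $R$ nats per slot. The true velocity was left open in both regimes.

We settle the single--packet problem, and we find the exact exponent in the streaming problem. For a single packet, the velocity is infinite. For a stream, let $s(R)$ be the least second moment of an integer--valued random variable of entropy $R$. We prove that, with or without feedback,
\begin{equation}\label{informal}
\ln(1+V)=\frac{P}{8s(R)}+\mbox{a logarithmic term},
\end{equation}
with a bound on the last term that holds for all $R,P>0$. Thus, at a fixed rate, the velocity is exponential in the SNR, rather than linear. We do not determine its exact value at a given pair $(R,P)$.

Our converse has two ingredients. The first is a balance of mutual information along the line, in the spirit of \cite{RS} and \cite{Inovan}. The second is a lower bound on the information lost in one use of one link. Polyanskiy and Wu \cite{PW} observed that no linear contraction holds under a power constraint, and Calmon, Polyanskiy and Wu \cite{CPW} proved that the loss is nevertheless positive. In the special case where the message is the channel input itself, Girish, Shamai and Telatar \cite{GST} identified the discrete Gaussian distribution and the high--SNR exponent that appear in (\ref{informal}). A relay, however, transmits an arbitrary noisy function of the message. Our main technical result is that the same exponent holds in this generality. The direct part combines rounding relays with iterated coding, as in Elias \cite{Elias}, whose levels are decoded at increasingly sparse relays, as in \cite{LS}.

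Section 2 describes the model and collects some facts about discrete Gaussians. Section 3 contains two generic bounds for a single link. They are applied to streams in Section 4 and to single packets in Section 5.

\section{Notation, Problem Formulation and Preliminaries}

Information is measured in nats. The standard normal density is $\phi$, and $h$ is the binary entropy function. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_{\rm TV}$ is half the $\ell_1$ norm. For a finite--valued $W$, we let $\Pc(W|U)=\E\max_w\Pr\{W=w|U\}$ be the probability of guessing $W$ correctly from $U$.

Consider nodes $0,1,2,\ldots$, where node $0$ is the source. Link $k$, from node $k-1$ to node $k$, is given by
\begin{equation}
Y_k(t)=X_k(t)+Z_k(t),\qquad t=1,2,\ldots,
\end{equation}
where the $Z_k(t)$ are independent standard normal variables. The inputs must satisfy
\begin{equation}\label{power}
\E X_k^2(t)\le P\qquad\mbox{for all $k$ and $t$.}
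\end{equation}
The input $X_1(t)$ depends on the data available at time $t$. For $k\ge2$, the input $X_k(t)$ depends on $Y_{k-1}(1),\ldots,Y_{k-1}(t)$. With {\it feedback}, $X_k(t)$ may also depend on $Y_k(1),\ldots,Y_k(t-1)$. Every node may use private randomness.\footnote{With feedback, this adds nothing: a node can stay silent in the first slot and use the noise fed back to it as a seed.}

Our converses allow all this randomness to be common to all nodes. We denote it by $\Omega$ and write $Y_k^t=(\Omega,Y_k(1),\ldots,Y_k(t))$.

In the {\it streaming regime}, the data are independent fair bits, and the first $\nu(t)=\lfloor Rt/\ln2\rfloor$ of them are available at time $t$. A velocity $v>0$ is {\it achievable} if there are schemes, one for each $r$, in which node $r$ estimates every bit within $\lceil r/v\rceil$ slots of its arrival, and the supremum of the bit error probabilities tends to zero as $r\to\infty$. The supremum of the achievable velocities (zero if there are none) is denoted by $\Vf(R,P)$ with feedback and by $V(R,P)$ without it. Grouping the bits into periodic packets of a fixed size, as in \cite{DKPK}, does not affect these quantities.

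In the {\it single--packet regime}, the data consist of one message, uniformly distributed over $M\ge2$ values and available from the start. The velocity is defined in the same way.

Some authors require each relay to wait one slot before using an observation. This adds $r-1$ to the delay and turns a velocity $V$ into $V/(1+V)$.

For $\lambda>0$, let $\theta(\lambda)=\sum_{i\in\ZZ}e^{-\lambda i^2}$. The {\it discrete Gaussian} $G$ with parameter $\lambda$ takes the value $i\in\ZZ$ with probability $e^{-\lambda i^2}/\theta(\lambda)$. Define
\begin{equation}
F(s)=\inf_{\lambda>0}\,[\lambda s+\ln\theta(\lambda)],\qquad s>0.
\end{equation}
The function $\ln\theta$ is convex with derivative $-\E G^2$. The infimum is therefore attained at the unique $\lambda$ for which $\E G^2=s$, and $F(s)=H(G)$. With this $\lambda$,
\begin{equation}\label{tangent}
F(\tilde s)\le F(s)+\lambda(\tilde s-s)\qquad\mbox{for all }\tilde s>0.
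\end{equation}
The function $F$ is a concave, increasing bijection of $(0,\infty)$, and $s(R)$ is its inverse. We shall also use the Poisson summation formula
\begin{equation}\label{poisson}
\sum_{i\in\ZZ}e^{-\lambda(i+\alpha)^2}=\sqrt{\frac{\pi}{\lambda}}\sum_{j\in\ZZ}e^{-\pi^2j^2/\lambda}\cos(2\pi j\alpha).
\end{equation}
It shows that the left side is largest at $\alpha=0$, and that $\theta(\lambda)\ge\sqrt{\pi/\lambda}$.

\begin{lemma}\label{sep}
If the values of a random variable $A$ are at least $D$ apart and $\E A^2\le sD^2$, then $H(A)\le F(s)$.
\end{lemma}

\noindent{\it Proof.} By scaling, take $D=1$. Let $\alpha$ be the minimum of $1$ and all non--negative values of $A$. Listed in order of distance from zero, the non--negative values are at least $\alpha,\alpha+1,\ldots$, and the negative ones are at most $\alpha-1,\alpha-2,\ldots$. By (\ref{poisson}), $\sum_ae^{-\lambda a^2}\le\theta(\lambda)$. The divergence between the law of $A$ and the measure proportional to $e^{-\lambda a^2}$ is non--negative, so $H(A)\le\lambda s+\ln\theta(\lambda)$ for every $\lambda$. \hfill$\Box$

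\begin{lemma}\label{dg}
Let $G$ have parameter $\lambda$, second moment $s$ and entropy $R$. Then
\[
\frac{\min\{1,R\}}{110}\le\lambda s\le R,\qquad \frac{R^2}{9}\le s\le e^{3R},\qquad \E(\lambda G^2)^2\le20.
\]
\end{lemma}

\noindent{\it Proof.} We have $R=\lambda s+\ln\theta(\lambda)\ge\lambda s$. If $\lambda\ge1$, then $\theta(\lambda)<2$ and
\[
\ln\theta(\lambda)\le\theta(\lambda)-1=\theta(\lambda)\Pr\{G\ne0\}\le2s,
\]
so $R\le3\lambda s$. If $\lambda<1$, at most $3/(2\sqrt\lambda)$ integers satisfy $\lambda i^2<1/16$, and each has probability at most $\sqrt{\lambda/\pi}$. Hence $\lambda s\ge(1-3/(2\sqrt\pi))/16>1/110$.

Next, $\ln\theta(\mu)\le2/(e^\mu-1)\le2/\mu$ for every $\mu>0$. The choice $\mu=s^{-1/2}$ in the definition of $F$ gives $R\le3\sqrt s$. Also, $R\ge\frac12\ln(\pi/\lambda)$, so $s\le R/\lambda\le e^{3R}$.

Finally, $x^2\le8e^{x/2}$ for $x\ge0$, and $\theta(\lambda/2)\le1+\sqrt{2\pi/\lambda}\le(1+\sqrt2)\theta(\lambda)$. Thus $\E(\lambda G^2)^2\le8\theta(\lambda/2)/\theta(\lambda)<20$. \hfill$\Box$

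\section{Generic Bounds for a Single Link}

Both of our converses are derived from the next theorem. In it, $W$ is the message, $U$ is what the receiver already knows, and $g$ bounds the information about $W$ that enters the link but does not leave it.

\begin{theorem}\label{generic}
Let $W$ be finite--valued, and let $Y=X+Z$, where $Z$ is standard normal and independent of $(W,X,U)$. Suppose that $\E X^2\le P$ and $I(W;X|Y,U)\le g$. For $D\ge1$ and $0<\epsilon\le1$, put
\begin{equation}\label{beta}
\beta=2\epsilon+21(D/\epsilon)^3e^{D^2/16}\sqrt g .
\end{equation}
Then
\begin{align}
I(W;Y|U)&\le F\Big(\frac P{D^2}+2\epsilon\Big)+2\sqrt\beta+\frac\beta2\ln\Big(1+\frac P\beta\Big),\label{genI}\\
\Pc(W|Y,U)-\Pc(W|U)&\le\frac{2P}{D^2}+4\epsilon+2\beta.\label{genP}
\end{align}
\end{theorem}

The parameters $D$ and $\epsilon$ are free. When $g$ is much smaller than $e^{-D^2/8}$, the quantity $\beta$ can be made small. Then (\ref{genI}) says that the link conveys hardly more than the entropy of a constellation with spacing $D$ and power $P$.

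The input need not be discrete, and it need not be a function of $W$. The proof shows that the conditional law of $W$ can change appreciably only across intervals on which the output density is very small. Such intervals split the input into clusters that are at least $D$ apart.

\medskip
\noindent{\it Proof of Theorem \ref{generic}.} The right sides of (\ref{genI}) and (\ref{genP}) are increasing and jointly concave in $(P,g)$. By conditioning and Jensen's inequality, we may therefore assume that $U$ is constant.

We first construct a function $A$ of $X$, whose values are at least $D$ apart, and distributions $Q_a$ on the alphabet of $W$, such that
\begin{equation}\label{goal}
\E A^2\le P+2\epsilon D^2,\qquad \E\|P_{W|X}-Q_A\|_{\rm TV}\le\beta.
\end{equation}

{\it Step 1: clusters.} Let $u=D/\epsilon$. Partition the line into intervals of length $u$. By averaging over translations of the partition, we may assume that $X$ lies within $D/2$ of an endpoint with probability at most $\epsilon$. Let $J$ be the index of the interval containing $X$, and let $g_j=I(W;X|Y,J=j)$. Since $J$ is a function of $X$, the chain rule gives $\E g_J\le g$.

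Split each interval $j$ of positive probability into $n=\lceil2uD\rceil\le3uD$ equal cells. Call a point $x$ of this interval {\it good} if its distance from the endpoints exceeds $D/2$ and its cell has conditional probability at least $\epsilon/n$ given $J=j$. Then $X$ is good with probability at least $1-2\epsilon$.

Take the union of the intervals $[x-D/2,x+D/2]$ over all good $x$. Each connected component $C$ of this union lies in one interval of the partition. The good points in $C$ form a {\it cluster}, and distinct clusters are at least $D$ apart.

Represent each cluster by a point $a$ of its closure that is nearest to zero. Let $Q_a$ be the law of $W$ given that $X$ is in that cluster. If no representative has modulus less than $D$, add the value $0$, with an arbitrary $Q_0$. For good $X$, let $A$ be the representative of its cluster. For all other $X$, let $A$ be one fixed value, among those just defined, of modulus less than $D$. This gives the first inequality in (\ref{goal}).

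{\it Step 2: the law of $W$ is nearly constant on a cluster.} In this step, we condition throughout on $J=j$, and $p$ denotes the conditional density of $Y$. Cells have length at most $1/(2D)$. Hence, for $y$ in a component $C$ within interval $j$,
\begin{equation}\label{dens}
p(y)\ge\frac\epsilon n\,\phi\Big(\frac D2+\frac1{2D}\Big)\ge\eta\phi(0),\qquad\mbox{where }\ \eta=\frac{e^{-D^2/8}}{5u^2}.
\end{equation}
A change of measure from the posterior of $X$ to its prior gives the exponential moment
\[
\E\big\{e^{(X-y)^2/2}\,\big|\,Y=y\big\}=\frac{\phi(0)}{p(y)}.
\]
Jensen's inequality turns this into a bound on the mean square error, as in Jiang and Zhang \cite{JZ}:
\begin{equation}\label{mse}
\E\{(X-y)^2|Y=y\}\le2\ln(1/\eta)\le4u^2,\qquad y\in C.
\end{equation}

Let $\psi_x$ be the unit vector with coordinates $\sqrt{P_{W|X}(w|x)}$, and set
\[
\bar\psi(y)=\E\{\psi_X|Y=y\},\qquad \omega(y)=\E\{\|\psi_X-\bar\psi(y)\|^2\,|\,Y=y\}.
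\]
The conditional mean minimizes the mean square error, and the squared Hellinger distance is at most the divergence. Therefore
\begin{equation}\label{hell}
\E\,\omega(Y)\le\E\Big\|\psi_X-\sqrt{P_{W|Y}}\Big\|^2\le g_j.
\end{equation}
Differentiating Bayes' formula gives $\bar\psi'(y)=\E\{(\psi_X-\bar\psi(y))(X-y)|Y=y\}$. By (\ref{mse}) and the Cauchy--Schwarz inequality, $\|\bar\psi'(y)\|\le2u\sqrt{\omega(y)}$ on $C$. The length of $C$ is at most $u$, so (\ref{dens}) and (\ref{hell}) imply that, for $y,y'\in C$,
\begin{equation}\label{osc}
\|\bar\psi(y)-\bar\psi(y')\|\le2u\int_C\sqrt{\omega}\le2u\sqrt{\frac{ug_j}{\eta\phi(0)}}\le7.1\,u^{5/2}e^{D^2/16}\sqrt{g_j}=:\xi_j.
\end{equation}

Fix a point $y_C$ in each component. If $x\in C$ is good, then $x+Z\in C$ with probability at least $\Pr\{|Z|\le1/2\}>1/3$. Consequently,
\[
\|\psi_x-\bar\psi(y_C)\|\le3\,\E\|\psi_x-\bar\psi(x+Z)\|+\xi_j.
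\]
By (\ref{hell}), the integral of the right side over the good points, with respect to the law of $X$, is at most $3\sqrt{g_j}+\xi_j$.

Now $Q_A$ is an average of $P_{W|X=x'}$ over the cluster, and
\[
\|P_{W|X=x}-P_{W|X=x'}\|_{\rm TV}\le\|\psi_x-\psi_{x'}\|\le\|\psi_x-\bar\psi(y_C)\|+\|\psi_{x'}-\bar\psi(y_C)\|.
\]
Thus the good points contribute at most $6\sqrt{g_j}+2\xi_j\le21u^3e^{D^2/16}\sqrt{g_j}$ to the conditional expectation of $\|P_{W|X}-Q_A\|_{\rm TV}$. Averaging over $j$, and adding $2\epsilon$ for the points that are not good, proves (\ref{goal}).

{\it Step 3: the two bounds.} By maximal coupling given $X$, there is a variable $\tilde W$ whose conditional law given $X$ is $Q_A$, and for which $\rho=\Pr\{\tilde W\ne W\}\le\beta$. We take $(W,\tilde W,X)$ independent of $Z$. Then $\tilde W\to A\to Y$ is a Markov chain. Let $E$ be the indicator of $\tilde W\ne W$. Since $\E\{X^2|E=1\}\le P/\rho$,
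\begin{align*}
I(W;Y)&\le I(\tilde W;Y)+H(E)+\rho\,I(X;Y|\tilde W,E=1)\\
&\le H(A)+h(\rho)+\frac\rho2\ln\Big(1+\frac P\rho\Big).
\end{align*}
Lemma \ref{sep}, (\ref{goal}) and the inequality $h(\rho)\le2\sqrt\rho$ now give (\ref{genI}).

For (\ref{genP}), note that $\Pc(W|Y)\le\Pc(\tilde W|A)+\beta$ and $\Pc(W)\ge\Pc(\tilde W)-\beta$. Without seeing $A$, one can guess $\tilde W$ as if $A$ took its most likely value. Hence, with $A'$ an independent copy of $A$,
\[
\Pc(\tilde W|A)-\Pc(\tilde W)\le1-\max_a\Pr\{A=a\}\le\Pr\{A\ne A'\}\le\frac{\E(A-A')^2}{D^2}\le\frac{2\E A^2}{D^2}.
\]
Together with (\ref{goal}), this gives (\ref{genP}). \hfill$\Box$

\section{The Streaming Regime}

\subsection{The Exact Exponent}

Throughout this section, we write
\[
s=s(R),\qquad d=\sqrt{P/s},\qquad \Gamma=2+d+R+1/R.
\]
Note that $\Gamma\ge4$, and that $s\ge\Gamma^{-4}$ by Lemma \ref{dg}.

\begin{theorem}\label{main}
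There is an absolute constant $c$ such that, for all $R>0$ and $P>0$,
\begin{equation}
\Gamma^{-c}e^{d^2/8}\le1+V(R,P)\le1+\Vf(R,P)\le\Gamma^ce^{d^2/8}.
\end{equation}
The lower bound is attained by a single scheme that serves all nodes simultaneously.
\end{theorem}

The proof gives $c=150$. We have made no effort to reduce this value, since the theorem is aimed at the exponent. It has two immediate consequences, and both hold for $\Vf$ as well as for $V$. At a fixed rate,
\begin{equation}
\ln V(R,P)=\frac{P}{8s(R)}+O(\ln P),\qquad P\to\infty.
\end{equation}
At a fixed power, since $F(s)\sim s\ln(1/s)$ as $s\to0$,
\begin{equation}\label{lowrate}
\ln V(R,P)\sim\frac{P}{8R}\ln\frac1R,\qquad R\to0.
\end{equation}
By comparison, (\ref{linear}) is linear in $P$ and stays bounded as $R\to0$.

For example, at one bit per slot, $s(\ln2)\approx0.227$ and $\ln V\approx0.55P$ for large $P$. This exceeds the exponent $P/2$ of the error probability of antipodal signaling. Under the convention that every relay waits one slot, Theorem \ref{main} says that the velocity falls short of one hop per slot by $e^{-d^2/8}$, up to the same polynomial factor.

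\subsection{Proof of the Upper Bound}

We begin with an inequality that will also be used in Section 5. Let $W$ be any finite part of the data, and let $I_k(t)=I(W;Y_k^t)$. For $k\ge2$, the pair $(X_k(t),Y_k^t)$ is a function of $Y_{k-1}^t$ and of the noise of link $k$. This noise is independent of $(W,Y_{k-1}^t)$, because feedback crosses only one link. The data processing inequality gives $I(W;X_k(t),Y_k^t)\le I_{k-1}(t)$, that is,
\begin{equation}\label{balance}
I(W;X_k(t)|Y_k^t)\le I_{k-1}(t)-I_k(t).
\end{equation}

Let $v$ be achievable with feedback. Fix an integer $\kappa\ge2$, put $\Delta=\lceil r/v\rceil$ and $T=\kappa\Delta$, and let $W$ consist of the first $\nu(T)$ bits. For $t\le T$, causality gives $I_1(t)\le Rt$. Independence of the bits and Fano's inequality give
\[
I_r(t)\ge(1-\zeta_r)[R(t-\Delta)-\ln2],
\]
where $\zeta_r\to0$ as $r\to\infty$. Thus $I_1(t)-I_r(t)\le R\Delta+\ln2+\zeta_rRT$.

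Choose $(k,t)$ uniformly from $\{2,\ldots,r\}\times\{1,\ldots,T\}$, independently of everything else. Set $U=(k,t,Y_k^{t-1})$, $X=X_k(t)$ and $Y=Y_k(t)$. Summing (\ref{balance}) over $k$ gives
\[
I(W;X|Y,U)\le\frac{R\Delta+\ln2+\zeta_rRT}{r-1}\longrightarrow\frac Rv.
\]
The chain rule in $t$, together with $I_k(T)\ge I_r(T)$, gives
\[
I(W;Y|U)\ge\frac{I_r(T)}T\ge R\Big(1-\frac1\kappa\Big)-o(1).
\]
Apply (\ref{genI}), let $r\to\infty$, and then let $\kappa\to\infty$. We obtain
\begin{equation}\label{conv}
R\le F\Big(\frac P{D^2}+2\epsilon\Big)+2\sqrt\beta+\frac\beta2\ln\Big(1+\frac P\beta\Big),
\end{equation}
where $\beta$ is given by (\ref{beta}) with $g=R/v$.

Take $D^2=d^2+1$ and $\epsilon=\Gamma^{-17}$. Then $s-P/D^2=s/D^2\ge s\Gamma^{-2}\ge4\epsilon$. By (\ref{tangent}) and Lemma \ref{dg},
\[
F\Big(\frac P{D^2}+2\epsilon\Big)\le R-\frac{\lambda s}{2\Gamma^2}\le R-\frac1{220\Gamma^3}\le R-\Gamma^{-7}.
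\]
Lemma \ref{dg} also gives $\ln(1+P)\le\ln(1+d^2)+3R\le3\Gamma$. Since $\ln(1+1/\beta)\le\beta^{-1/2}$, the last two terms of (\ref{conv}) sum to at most $\frac52\sqrt\beta+\frac32\beta\Gamma$.

If $\beta\le3\epsilon$, this sum is smaller than $\Gamma^{-7}$, which contradicts (\ref{conv}). Hence $\beta>3\epsilon$, and (\ref{beta}) yields
\[
v<441RD^6\epsilon^{-8}e^{D^2/8}\le\Gamma^{148}e^{d^2/8}.
\]
This proves the upper bound.

\subsection{Proof of the Lower Bound}

The source transmits points of a lattice, and most relays only round what they receive. The rare rounding errors are removed by a hierarchy of codes. Set
\[
\delta=\Gamma^{-2},\qquad D=d(1+\delta)^{-3/2},\qquad N=\lceil\Gamma^{20}\rceil,\qquad K=\lfloor\Gamma^{-110}e^{D^2/8}\rfloor,
\]
and let $m$ be the power of two in $[\Gamma^9,2\Gamma^9)$.

We show that $V(R,P)\ge K/(5N)$. Since $D^2\ge d^2-3$, this implies
\[
1+V(R,P)\ge\frac{1+K}{5N}\ge\Gamma^{-133}e^{d^2/8}.
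\]
We may assume $K\ge1$, and then $D\ge2$.

\subsubsection*{Modulation}

Let $s'=(1+\delta)s$, and let $\lambda'$ and $R'=F(s')$ be the corresponding parameter and entropy. Applying (\ref{tangent}) at $s'$, and then Lemma \ref{dg}, gives
\[
R'\ge R+\frac{\delta\lambda's'}{1+\delta}\ge R+\Gamma^{-7}.
\]
Let ${\cal T}$ be the set of $x\in\ZZ^N$ with $|\lambda'\|x\|^2-N\lambda's'|\le\sqrt{40N}$. By Lemma \ref{dg} and Chebyshev's inequality, ${\cal T}$ has probability at least $1/2$ under the product discrete Gaussian distribution. Each of its points has probability at most $\exp\{-NR'+\sqrt{40N}\}$. Hence $|{\cal T}|\ge\frac12\exp\{NR'-\sqrt{40N}\}$. Since $\lambda's'\ge1/(110\Gamma)$, every $x\in{\cal T}$ satisfies $\|x\|^2\le Ns(1+\delta)^2$.

The set ${\cal T}$ is a union of at least $|{\cal T}|/N$ orbits under cyclic shifts. Put $b=\lfloor\log_2(|{\cal T}|/N)\rfloor$ and $q=2^b$. Label $q$ of the orbits by the elements of $\mathbb F_q$, which we call {\it symbols}. Then
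\begin{equation}\label{b}
b\ln2\ge NR'-\sqrt{40N}-\ln(4N)\ge N(R+\Gamma^{-7}/2).
\end{equation}
To send a symbol, a node draws $x$ uniformly from its orbit and transmits $Dx$ in a {\it block} of $N$ slots. Whatever the symbol is, the expected power in each slot is at most $D^2s(1+\delta)^2$.

A node whose index is not a multiple of $K$ rounds its observation to the nearest point of $D\ZZ$ and forwards it at once. All other nodes modulate afresh. Each rounding adds $D$ times an independent, zero--mean integer variable, whose second moment is at most
\[
\E\{(2Z/D)^2\,1(|Z|\ge D/2)\}\le2e^{-D^2/8}.
\]
The expected power on any link, in any slot, is therefore at most
\[
D^2[s(1+\delta)^2+2Ke^{-D^2/8}]\le D^2s(1+\delta)^3=P,
\]
so (\ref{power}) holds.

\subsubsection*{The Hierarchy of Codes}

Number the positions of the symbol stream by $j=1,2,\ldots$. Position $j$ is a {\it check of level} $\ell\ge1$ if $j$ is an odd multiple of $2^{\ell-1}m$. Positions that are not multiples of $m$ carry data, and their level is $\infty$.

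By (\ref{b}), $(m-1)b\ln2\ge mNR+\ln2$. Thus the bits that arrive during one group of $m$ blocks fit into the data positions of the next group, with zero padding. Every bit leaves the source within $2mN$ slots of its arrival.

Define $n_0=1$, $K_0=K$, and for $\ell\ge1$,
\[
\mu_\ell=4^\ell m^2,\qquad n_\ell=\mu_\ell n_{\ell-1},\qquad K_\ell=8\mu_\ell K_{\ell-1}.
\]
Divide the stream into consecutive {\it $\ell$--frames} of $n_\ell$ positions. For $\ell\ge1$, each $\ell$--frame contains exactly $2^\ell mn_{\ell-1}$ checks of level $\ell$. The $f$--th {\it $\ell$--word} consists of the positions of level greater than $\ell$ in frame $f$, together with the checks of level $\ell$ in frame $f+1$. The $\ell$--words are disjoint and have a common length, which is at most $n_\ell$. The checks of level $\ell$ in the first $\ell$--frame are set to zero by the source.

Since $\log_2n_\ell=2\ell\log_2m+\ell(\ell+1)$ and $m\ge64$, we have $2^\ell m\ge6(1+\log_2n_\ell)$, and hence
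\[
(n_\ell q)^{6n_{\ell-1}}\le q^{2^\ell mn_{\ell-1}}.
\]
By the Gilbert--Varshamov bound, there is a systematic linear code on an $\ell$--word, with the checks of level $\ell$ as its redundancy, whose minimum distance exceeds $6n_{\ell-1}$. It corrects $3n_{\ell-1}$ errors.

Call a stream {\it $\ell$--valid} if, for $1\le i\le\ell$, all its $i$--words are codewords. Every check depends only on earlier positions. The source can therefore produce, causally, a stream that is $\ell$--valid for all $\ell$.

A relay has {\it rank} $\ell\ge0$ if its index is divisible by $K_\ell$ but not by $K_{\ell+1}$. It performs steps $0,\ldots,\ell$ below and modulates the result.
\begin{itemize}
\item Step $0$: round each block and read its symbol. Use the symbol $0$ if the block is not in a labeled orbit.
\item Step $i\ge1$: replace each $i$--word by a nearest codeword. Then recompute the checks of levels $i-1,\ldots,1$, in this order.
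\end{itemize}
After step $i$, the stream is $i$--valid, and step $i$ does not alter a stream that is already $i$--valid. For $i\ge1$, step $i$ looks ahead by at most $2n_i$ positions. A relay of rank $\ell$ can thus operate with a fixed delay of $4n_\ell$ blocks.

\subsubsection*{Error Probability and Delay}

Divide the line into consecutive {\it $\ell$--segments} of $K_\ell$ links. The input of such a segment is the stream sent by its first node, and it is $\ell$--valid. Its output is the stream at its last node after step $\ell$.

We define {\it bad} frames in terms of the noise alone. A $0$--frame is bad for a $0$--segment if one of the $NK$ noise samples that affect it there has modulus at least $D/2$. For an $\ell$--segment with $\ell\ge1$, {\it mark} every $(\ell-1)$--frame that is bad for at least one of its $8\mu_\ell$ sub--segments. The $f$--th $\ell$--frame is bad if the $\ell$--frames $f$ and $f+1$ together contain at least four marked frames.

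If an $\ell$--frame is not bad, then the input and the output of the segment agree at all its positions of level greater than $\ell$. This is clear for $\ell=0$. For $\ell\ge1$, the induction hypothesis shows that the corresponding $\ell$--word has at most $3n_{\ell-1}$ errors before step $\ell$, and this step corrects them.

Let $p_\ell$ be the probability that a given $\ell$--frame is bad for a given $\ell$--segment. By induction, badness of frame $f$ depends only on the noise affecting frames $f$, $f+1$ and $f+2$. Among any four marked frames, two have indices that differ by at least three, and the markings of two such frames are independent. A union bound gives
\[
p_\ell\le(2\mu_\ell)^2(8\mu_\ell p_{\ell-1})^2=c_\ell^2p_{\ell-1}^2,\qquad c_\ell=16^{\ell+1}m^4.
\]
Since $c_\ell c_{\ell+2}=c_{\ell+1}^2$, the numbers $z_\ell=c_{\ell+2}^2p_\ell$ satisfy $z_\ell\le z_{\ell-1}^2$. Moreover,
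\[
z_0\le2^{24}m^8NKe^{-D^2/8}\le2^{33}\Gamma^{-18}\le1/8.
\]
Hence $p_\ell\to0$.

Given $r$, let $L$ be the least integer with $K_L\ge r$. To estimate the data, node $r$ applies steps $0,\ldots,L$ to its received signal, in addition to its duties as a relay. The result equals the output that the first $L$--segment would produce if links $r+1,\ldots,K_L$ were noiseless, because repeated steps leave a valid stream unchanged. Removing noise cannot make a frame bad. Thus each bit is wrong with probability at most $p_L$, for every data sequence, and $p_L\to0$ as $r\to\infty$.

Finally, $n_\ell/K_\ell=8^{-\ell}/K$. The delay of every bit is therefore at most
\[
2mN+\sum_{\ell\ge0}\frac r{K_\ell}\,4n_\ell N+4n_LN=\frac{32N}{7K}\,r+o(r).
\]
Here we used $n_L/r\le n_L/K_{L-1}=\mu_L8^{1-L}/K\to0$. So the velocity $K/(5N)$ is achievable, and Theorem \ref{main} is proved. \hfill$\Box$

\section{The Single--Packet Regime}

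A packet can be placed at the beginning of a stream of arbitrarily low rate. The scheme of Section 4.3 works for every data sequence, so (\ref{lowrate}) already shows that the single--packet velocity is infinite. The next theorem identifies the delay to within a factor of two.

\begin{theorem}\label{packet}
For every $P>0$ and $M\ge2$, the single--packet information velocity is infinite, with or without feedback. More precisely, let $T_r=(1-1/M)P^{-1}\ln r$.
\begin{enumerate}
\item Without feedback, the message can be delivered to node $r$ with vanishing error probability in $(8+o(1))T_r$ slots.
\item Even with feedback and common randomness, vanishing error probability requires at least $(4-o(1))T_r$ slots.
\end{enumerate}
\end{theorem}

When every relay must wait one slot, the velocity is therefore exactly one hop per slot, at every SNR. The result depends on the absence of an amplitude constraint, since the scheme uses rare, large pulses.

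For $M=2$ and common randomness, the constant in part 2 is exact. Indeed, the nodes can agree on a uniformly random slot out of $T$ and relay the bit in that slot as $\pm\sqrt{PT}$, with hard decisions. The error probability is at most $r\Pr\{Z\ge\sqrt{PT}\}$, which vanishes for $T=\lceil2P^{-1}\ln r\rceil$.

\medskip
\noindent{\it Proof of Theorem \ref{packet}.} For part 1, let $D^2=8\ln r+16\ln\ln r$. Divide $T$ slots into $M-1$ equal groups, one for each message $w\in\{1,\ldots,M-1\}$. Message $0$ is sent as silence. Message $w\ne0$ is sent as a single pulse of height $D$, in a uniformly random slot of group $w$. Each relay transmits $D$ if its current observation exceeds $D/2$, and $0$ otherwise.

In a given slot, the probability that any of the first $r$ links makes an error is at most $re^{-D^2/8}=(\ln r)^{-2}$. The expected power in that slot, on each of these links, is thus at most
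\[
D^2\Big[\frac{1-1/M}T+\frac1{(\ln r)^2}\Big].
\]
This is at most $P$ for a suitable $T=(8+o(1))T_r$ divisible by $M-1$. The error probability is at most $T(\ln r)^{-2}\to0$.

For part 2, let $W$ be the message and $T$ the delay. We may restrict attention to values of $r$ for which $T\le4T_r$. Summing (\ref{balance}) over $k$ and $t$ shows that some link $k\in\{2,\ldots,r\}$ satisfies
\[
\frac1T\sum_{t=1}^TI(W;X_k(t)|Y_k^t)\le\frac{\ln M}{r-1}.
\]
Also, $\Pc(W|Y_k^0)=1/M$, and data processing gives $\Pc(W|Y_k^T)\ge\Pc(W|Y_r^T)=1-o(1)$.

Apply (\ref{genP}) to this link, with $t$ uniform on $\{1,\ldots,T\}$, $U=(t,Y_k^{t-1})$ and $g=\ln M/(r-1)$. The left side telescopes, and we get
\[
1-\frac1M-o(1)\le T\Big(\frac{2P}{D^2}+4\epsilon+2\beta\Big).
\]
Fix $\gamma\in(0,1)$, and take $D^2=8(1-\gamma)\ln r$ and $\epsilon=(\ln r)^{-2}$. Then $\beta=2\epsilon+r^{-\gamma/2+o(1)}$, so $T(4\epsilon+2\beta)\to0$. It follows that $T\ge(4(1-\gamma)-o(1))T_r$. Since $\gamma$ is arbitrary, part 2 follows. \hfill$\Box$

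\end{document}
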